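\documentclass[12pt, a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\oW}{\overline W}
\newcommand{\uW}{\underline W}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title{Averaging of fully nonlinear equations over chaotic Hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the large drift limit of Hamilton-Jacobi and degenerate Bellman-Isaacs equations when the drift is a Hamiltonian vector field with Anosov energy levels.
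For two degrees of freedom we prove that the solutions converge to the solution of an ordinary differential equation in the energy.
This holds for coercive Hamiltonians without convexity, and for Isaacs operators with rotation invariant sets of diffusion matrices.
The limiting operator is in general not the microcanonical average: a controller who may vary the temperature in any nontrivial range does strictly better, unless the running cost has the same mean on all closed orbits.
The correct operator is given by a cell problem on the unstable leaves.
For convex Hamilton-Jacobi equations we prove convergence in every dimension, and the limiting Hamiltonian is a maximum over all invariant measures.

\textit{Key Words and Phrases.} Averaging, Hamilton-Jacobi equations, Isaacs equations, Anosov flows, Singular perturbation of domains.

2020 \textit{Mathematics Subject Classification Numbers.} 35B25, 35B40, 49L25, 37D20.
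\end{abstract}

\section{Introduction}

Our subject is the limit, as $\ep \to 0+$, of the Dirichlet problem
\begin{equation} \label{E}
\begin{cases}
\lambda u^\ep - \dfrac{b \cdot Du^\ep}{\ep} + F(x, Du^\ep, D^2u^\ep) = 0 & \text{in } \Omega, \\[2mm]
u^\ep = d_i & \text{on } \{H = h_i\}, \ i \in \{1,2\}.
\end{cases} \tag{$\mathrm{E}^\ep$}
\end{equation}
Here $\lambda > 0$ and $d_1, d_2$ are constants, $b$ is the Hamiltonian vector field of a function $H$ on a symplectic manifold, $\Omega = \{h_1 < H < h_2\}$, and $F$ is degenerate elliptic.

A model operator is
\begin{equation} \label{model}
F(x,p,Q) = \max_{1 \le a \le \Lambda} \{ -a \tr Q \} + G(x,p).
\end{equation}
If $G$ is convex in $p$, then \eqref{E} describes the optimal control of the diffusion
\[
dx_t = \big( \ep^{-1} b(x_t) + \alpha_t \big)\, dt + \sqrt{2a_t}\, dw_t ,
\]
in which one chooses the drift $\alpha_t$ and the temperature $a_t \in [1,\Lambda]$. Nonconvex operators arise from differential games. The energy is the slow variable, and one expects $\Omega$ to collapse to the interval $(h_1,h_2)$.

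For one degree of freedom, linear equations were treated by Freidlin-Wentzell \cite{FW} and Ishii-Souganidis \cite{IS}. Kumagai \cite{Ku1,Ku2} treated convex Hamilton-Jacobi equations, and Ishii-Kumagai \cite{IK} a class of nonconvex ones. The aim declared in \cite{IK} is an averaging theory for controlled stochastic processes, that is, for fully nonlinear degenerate elliptic equations. In all these works the regular level curves are closed orbits, and the limiting operator is the average over them. The difficulty lies at the vertices of the limiting graph.

With more degrees of freedom the classical rule is to average against the microcanonical measure, provided that the flow is ergodic. It goes back to Anosov \cite{An}; for diffusions see Freidlin-Weber \cite{FWe} and Barret-von Renesse \cite{BR}. The most favorable case is that of an Anosov flow, whose microcanonical measure is stable under small noise by Kifer's theorem \cite{Ki}. We know of no corresponding result for \eqref{E} with nonlinear $F$. The general theory of singular perturbations \cite{AB} needs long-time averages of the fast motion which do not depend on the initial point. An Anosov flow has infinitely many closed orbits, so this requirement fails.

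We prove three results for Hamiltonians with Anosov levels.
\begin{itemize}
\item For two degrees of freedom, $u^\ep$ converges uniformly to a function of $H$ which solves an averaged equation (Theorem \ref{main}). The operator may be a nonconvex coercive Hamiltonian, or an Isaacs operator, possibly degenerate, with isotropic choices of noise.
\item The microcanonical rule is correct for \eqref{model} when $\Lambda = 1$, and it is false for every $\Lambda > 1$ (Theorem \ref{gap}). Thus it fails even for uniformly elliptic Bellman equations.
\item For convex Hamilton-Jacobi equations, convergence holds in every dimension. The limiting Hamiltonian is the maximum of the averages over all invariant measures (Theorem \ref{convex}). On a closed orbit this expression is the average used in \cite{Ku1}.
\end{itemize}

The reason for the failure of the classical rule is as follows. In one unit of fast time, noise moves the state by about $\sqrt\ep$. The flow magnifies this displacement to order one after a fast time of order $\log(1/\ep)$, which costs almost nothing. Hence the corrector has second derivatives of order $1/\ep$ in the unstable direction, and the nonlinearity of $F$ sees them. We use as a corrector an integral of an unknown function $v$ along the orbit, stopped when the magnification is exactly $\ep^{-1/2}$. The cell problem then involves two points, the present position and the position at the stopping time, and $v$ is a fixed point of a nonlinear operator on functions of invariant measures. For first-order equations $\ep$ takes the place of $\sqrt\ep$.

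We build on the perturbed test function method of Evans \cite{Ev}, the synchronization of Parry \cite{Pa}, and uniformly expanding horocycle flows as in Marcus \cite{Ma}. A related effect appears in Fabes-Kenig \cite{FK}, where uniformly parabolic equations with coefficients oscillating on many scales have singular transition probabilities.

Critical levels of $H$ are not considered here, so the limiting graph is a single edge. We do not know whether Theorem \ref{main} extends to more degrees of freedom or to anisotropic choices of noise.

Section 2 contains the assumptions and the geometry of the flow. In Section 3 we define the limiting operator, state the results, and deduce Theorem \ref{main} from three statements which are proved in Sections 4--6. Section 7 is devoted to Theorems \ref{gap} and \ref{convex}.

\subsection*{Notation}

We write $\rho^\pm = \max\{\pm\rho, 0\}$ for $\rho \in \R$, and $\osc w = \max w - \min w$. The letter $C$ denotes constants, and $\alpha, \beta \in (0,1/2]$ denote H\"older exponents, which we decrease when necessary. Equations are understood in the viscosity sense \cite{BCD,CIL}.

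\section{Preliminaries}

\subsection{The domain $\Omega$ and the flow}

Let $(M,\omega)$ be a symplectic manifold with a Riemannian metric, let $H \in C^\infty(M)$, and set $J = (h_1,h_2)$ and $\Sigma_h = \{H = h\}$. Let $X_\theta$ be the flow of $b$. We assume the following.
\begin{itemize}
\item[(H1)] The set $H^{-1}(\bar J) = \overline\Omega$ is compact and contains no critical point of $H$, and each $\Sigma_h$, $h \in \bar J$, is connected.
\item[(H2)] The flow is Anosov on each $\Sigma_h$, $h \in \bar J$.
\item[(H3)] $\dim M = 4$, and $\omega$ is exact.
\end{itemize}
Assumption (H3) is dropped in Theorem \ref{convex}. The assumptions are stable under $C^2$-small changes of $H$. They hold, for instance, for a particle in any smooth potential on a closed surface of negative curvature, at large energies.

Let $\cM_h$ be the compact set of invariant probability measures on $\Sigma_h$, and let $\langle g \rangle_h$ be the microcanonical average of $g$. We use the following classical facts \cite{FH,Si}. The microcanonical measure is ergodic, weak stable and weak unstable leaves are dense, closed orbits persist when $h$ varies, and the measures on closed orbits are dense in $\cM_h$. The last two facts and compactness show that
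\begin{equation} \label{ergmax}
h \mapsto \max_{m \in \cM_h} \int g \, dm \quad \text{is continuous for every } g \in C(\overline\Omega).
\end{equation}
Under (H3), the weak stable foliation of $\Sigma_h$ is of class $C^{1+\alpha}$ \cite{Ha}. We write $\cL^u(z)$ for the strong unstable leaf of $z$, and $\cL^{ws}_\eta(z)$ for the ball of radius $\eta$ about $z$ in its weak stable leaf in $\Sigma_{H(z)}$.

Since $H$ is conserved, $DX_\theta$ acts trivially on $TM/\ker DH$. Summing geometric series, one corrects a vector transverse to the level so that it is invariant modulo $b$. This gives an invariant splitting $TM = E^u \oplus E^{cs}$ over $\overline\Omega$, where $E^u$ is the unstable line and $\|DX_\theta|_{E^{cs}}\| \le C(1+\theta)$ for $\theta \ge 0$. The splitting is dominated, and hence H\"older continuous. Passing to a double cover, to which solutions of \eqref{E} lift, we assume that $E^u$ is oriented.

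A \emph{normalization} is a positively oriented H\"older covector field $\xi$ with kernel $E^{cs}$ such that
\[
X_\theta^*\xi = j_\theta\, \xi, \qquad j_\theta(x) = \exp \int_0^\theta \chi(X_{\theta'}x)\, d\theta',
\]
for a positive H\"older function $\chi$.

\begin{lem} \label{normal}
Let $\mathfrak m$ be a smooth nonnegative quadratic form on covectors which is positive on the annihilator of $E^{cs}$. There is a normalization with $\chi = \mathfrak m(\xi)$.
\end{lem}

\begin{proof}
Let $\xi_0$ be the oriented unit covector with kernel $E^{cs}$, and write $X_\theta^*\xi_0 = j^0_\theta\, \xi_0$. The function $\rho = 2\int_0^\infty (\mathfrak m(\xi_0)\circ X_\theta)\, (j_\theta^0)^{-2}\, d\theta$ is positive and H\"older. For $\xi = \rho^{-1/2}\xi_0$ we get
\[
j_\theta^{-2} = \frac{2}{\rho} \int_\theta^\infty (\mathfrak m(\xi_0)\circ X_{\theta'})\, (j_{\theta'}^0)^{-2}\, d\theta' .
\]
Differentiation at $\theta = 0$ gives $\chi = \mathfrak m(\xi)$.
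\end{proof}

We take $\chi = |\xi|^2$, except at one point in the proof of Lemma \ref{Fbar}. The constructions below apply to any normalization.

Define the time change $Y_t$ of the flow by $Y_{\log j_\theta(x)}\, x = X_\theta x$. Thus
\[
Y_t x = X_{\theta_t(x)}\, x, \qquad \theta_t(x) = \int_0^t \frac{dt'}{\chi(Y_{t'}x)}.
\]
For $y \in \cL^u(z)$ the limit $\varrho_z(y) = \lim_{\theta \to -\infty} j_\theta(y)/j_\theta(z)$ exists, and it is locally H\"older in $y$. It satisfies
\[
\varrho_z(y') = \varrho_z(y)\varrho_y(y'), \qquad \varrho_{X_\theta z}(X_\theta y) = \varrho_z(y)\, j_\theta(z)/j_\theta(y).
\]
Let $\gamma_z : \R \to \cL^u(z)$ be the inverse of the map $y \mapsto \int_z^y \varrho_z\, \xi$. This is the usual affine parametrization \cite{KL}, and $X_\theta\gamma_z(s) = \gamma_{X_\theta z}(j_\theta(z)s)$. Put
\[
Z_s z = Y_{\log \varrho_z(\gamma_z(s))}\, \gamma_z(s).
\]
The two identities for $\varrho$ show that $Z_s$ is a continuous flow on $\overline\Omega$ which preserves $H$, and that
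\begin{equation} \label{affine}
Y_t Z_s = Z_{e^t s} Y_t, \qquad d(Z_s z, z) \le C|s|^\alpha .
\end{equation}

The next lemma follows an argument of Plante \cite{Pl}.

\begin{lem} \label{minimal}
Every orbit of $Z_s$ is dense in its level $\Sigma = \Sigma_h$. Consequently, for each $\eta > 0$ all sufficiently long orbit segments are $\eta$-dense in $\Sigma$.
\end{lem}

\begin{proof}
Let $Y_a p = p$ with $a > 0$. The closure of the $Z$-orbit of $p$ is invariant under $Z_s$ and $Y_a$. Let $S$ be a minimal nonempty compact subset of it with these two properties. The sets $Y_tS$ are minimal too, so any two are equal or disjoint. Their union is compact and contains a weak unstable leaf, so it is $\Sigma$.

Suppose that $S \neq \Sigma$. Then $\{t : Y_tS = S\} = a'\mathbb Z$ for some $a' > 0$, and there is a continuous map $\pi : \Sigma \to \R/a'\mathbb Z$ with $\pi(Y_tz) = \pi(z) + t$. The differential of a smooth approximation of $\pi$ is a closed form $\varpi$ whose integral along orbits grows linearly. Hence $\langle \varpi(b) \rangle_h > 0$. But this average is a multiple of $\int_\Sigma \varpi \wedge \omega$, which vanishes since $\omega$ is exact. Thus $S = \Sigma$, and every point $Y_tp$ has a dense $Z$-orbit.

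By density and transversality, a compact piece $D$ of the weak stable leaf of $p$ meets every segment $\{Z_sz : |s| \le 1\}$. If $S'$ is nonempty, closed and $Z$-invariant, then so is $Y_{-t}S'$, and hence $S'$ meets $Y_tD$. Letting $t \to \infty$, we see that $S'$ meets the orbit of $p$. Therefore $S' = \Sigma$.
\end{proof}

For a H\"older function $v$, we set
\begin{equation} \label{V}
V^z_T(s) = \int_{-\infty}^0 \big[ v(Y_tZ_sz) - v(Y_tz) \big]\, dt + \int_0^T v(Y_tZ_sz)\, dt .
\end{equation}
It follows from \eqref{affine} that
\begin{gather}
|V_T^z(s) - V_T^z(s')| \le C \log\big( 1 + (e^T|s-s'|)^\beta \big), \label{Vmod} \\
V_T^z(s + e^{-t}s') = V_t^z(s) + V_{T-t}^{Y_tZ_sz}(s'). \label{Vcoc}
\end{gather}

\begin{lem} \label{holonomy}
Fix $h$ and $v$. For each $\tau \in (0,1)$ there is $\eta > 0$ with the following property. If $z \in \Sigma_h$ and $z' \in \cL^{ws}_\eta(z)$, then there is an increasing diffeomorphism $\sigma$ of $\R$ with $\sigma(0) = 0$ such that $l = \log \sigma'$ satisfies
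\[
|l(s)| \le \tau, \qquad |l(s) - l(s')| \le \tau |s-s'|^\alpha,
\]
and $|V_T^{z'}(s) - V_T^z(\sigma(s))| \le 1$ for all $|s| \le 1/\tau$ and $T \ge 0$.
\end{lem}

\begin{proof}
On $[-1/\tau, 1/\tau]$, let $\sigma$ be the weak stable holonomy from $\gamma_{z'}$ to $\gamma_z$. Extend it affinely to a $C^1$ map. As $\eta \to 0$, it tends to the identity uniformly on this interval and stays bounded in a H\"older space $C^{1+\alpha'}$. Interpolation gives the bounds on $l$ for $\alpha < \alpha'$. The points $Z_sz'$ and $Z_{\sigma(s)}z$ are close to each other in one weak stable leaf. After a small shift of time, their forward $Y$-orbits approach each other exponentially. Since $v$ is H\"older and $V_0^z(s)$ is continuous in $(z,s)$, the last assertion follows.
\end{proof}

\begin{lem} \label{blowup}
Let $x_n \to x \in \Omega$, $N_n \to \infty$, $\ell_n = e^{-N_n}$ and $Y_{N_n}x_n \to z$. In a chart about $x$, let $y_n = x_n + \ell_n w_n$ with $w_n \to w$, and put $s = \xi(x) w$. Then $Y_{N_n}y_n \to Z_sz$, and for every H\"older function $v$ on $\overline\Omega$,
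\[
\int_0^{N_n} \big[ v(Y_ty_n) - v(Y_tx_n) \big]\, dt \to V_0^z(s).
\]
\end{lem}

\begin{proof}
By the plaque family theorem \cite[Theorem 5.5]{HPS}, there is a continuous family of $C^1$ discs, one through each point $y$ and tangent to $E^{cs}(y)$, which is locally invariant under $X_1$. The disc through $y_n$ meets $\gamma_{x_n}$ at a point $y_n' = \gamma_{x_n}(\ell_ns_n)$, where $s_n \to s$ and $d(y_n,y_n') \le C\ell_n$.

For every $\kappa > 0$, distances within the discs grow at most like $C_\kappa e^{\kappa\theta}$ as long as they remain small. Hence $d(X_\theta y_n, X_\theta y_n') \le \ell_n^{1/2}$ for $0 \le \theta \le CN_n$ and large $n$. Since $\chi$ is H\"older, the time changes along these two orbits differ by at most $CN_n\ell_n^{\alpha/2}$. Also, $y_n'$ differs from $Z_{\ell_ns_n}x_n$ by a time shift of at most $C\ell_n^\alpha$. Thus, up to an error bounded by a positive power of $\ell_n$, we may replace $Y_ty_n$, for $0 \le t \le N_n$, by
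\[
Y_tZ_{\ell_ns_n}x_n = Y_{t-N_n}Z_{s_n}Y_{N_n}x_n .
\]
Both assertions follow, the second by \eqref{affine} and dominated convergence.
\end{proof}

\subsection{Viscosity solutions of \eqref{E}}

We assume one of the following two conditions, and write $k$ for the order of the equation.
\begin{itemize}
\item[(F1)] $k = 1$ and $F = G(x,p)$, where $G$ is continuous and $G \ge \nu|p| - C$ for some $\nu > 0$. For each $\delta > 0$ there is $\tau > 0$ such that
\[
|G(x,p') - G(x,p)| \le \delta\,(1 + |G(x,p)|) \quad \text{if } |p'-p| \le \tau(1+|p|).
\]
\item[(F2)] $k = 2$ and, in orthonormal frames,
\[
F(x,p,Q) = \min_{B \in \cB} \max_{A \in \cA} \big\{ -\tr((A+B)Q) + G(x,p,A,B) \big\}.
\]
Here $\cA$ and $\cB$ are nonempty compact sets of nonnegative symmetric matrices, invariant under orthogonal conjugation and not both equal to $\{0\}$. The function $G$ is continuous, and $|G| \le C(1+|p|^2)$.
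\end{itemize}
The last condition in (F1) holds if $G$ is uniformly continuous in $p$, as in \cite{IK}, or if $G - |p|^m$ is, for some $m \ge 1$. Condition (F2) covers \eqref{model}, the Pucci operators, and the degenerate choice $\cA = \{aI : 0 \le a \le 1\}$. Under (F2) we set
\[
a_+ = \min_{\cA} A_{11} + \max_{\cB} B_{11}, \qquad a_- = \max_{\cA} A_{11} + \min_{\cB} B_{11}.
\]
Note that $a_+ + a_- > 0$.

To exclude boundary layers, we assume the following.
\begin{itemize}
\item[(B)] There are $\underline w, \overline w \in C^2(\bar J)$, equal to $d_i$ at $h_i$, such that $\underline w \circ H$ is a subsolution and $\overline w \circ H$ is a supersolution of $\lambda u + F(x,Du,D^2u) = 0$ in $\Omega$.
\end{itemize}
This is automatic under (F2) if $a_+a_- > 0$. Indeed, for large $\kappa$ one can take each of $e^{\kappa \overline w}$ and $e^{-\kappa\underline w}$ to be an affine function plus a large multiple of $(h-h_1)(h_2-h)$. Under (F1) it holds, for instance, if $d_1 = d_2 = 0$ and $G(\cdot,0) \le 0$.

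Since $b \cdot DH = 0$, the functions in (B) are classical barriers for \eqref{E}. Perron's method gives a possibly discontinuous viscosity solution between them, and every bounded solution which attains the boundary values continuously lies between them. We let $u^\ep$ be any such solution, and set
\[
u^+(h) = \limsup_{\ep \to 0,\ H(x) \to h} u^\ep(x), \qquad u^-(h) = \liminf_{\ep \to 0,\ H(x) \to h} u^\ep(x).
\]

\section{Main result}

\subsection{The limiting problem}

Fix a level $\Sigma = \Sigma_h$. Let $f(x,\rho)$ be a continuous function on $\Sigma \times \R$, nonincreasing in $\rho$ if $k = 2$, and put $K = f/\chi$. For a H\"older function $v$ on $\Sigma$ and $x, z \in \Sigma$, consider the terminal value problem
\begin{equation} \label{cell}
\begin{cases}
-\Psi_t + K\big( Y_tx,\ e^{-kt}\partial_s^k\Psi \big) = 0 & \text{for } t < T,\ s \in \R, \\
\Psi(T,s) = V_T^z(s).
\end{cases}
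\end{equation}
The equation does not depend on $s$. Hence the standard proof of comparison \cite{CIL} applies on bounded rectangles, and on strips for functions of logarithmic growth. The terminal data are uniformly continuous, so there is a unique solution $\Psi$ of such growth, and it is uniformly continuous on each strip. We call it the solution for $(x,z,T)$, and write
\[
W_T(x,z) = \Psi(0,0).
\]
By stability of viscosity solutions, $W_T(x,z)$ is continuous in $(x,z,T)$, and in $f$ under locally uniform convergence. If $v$ and $f$ are defined over $\overline\Omega$, it is also continuous as the level varies.

Let $c \in \R$ and $\delta > 0$. We call $(v,T)$, with $T > 0$, a \emph{$\delta$-corrector} for $(f,c)$ if
\begin{equation} \label{corrector}
\Big| W_T(x,z) + c\,\theta_T(x) - \int_0^T v(Y_tx)\, dt \Big| \le \delta\, \theta_T(x) \quad \text{for all } x, z \in \Sigma.
\end{equation}

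We call $f$ \emph{admissible} if $K$ satisfies the following condition for the given order $k$.
\begin{itemize}
\item[(A1)] $K \ge \nu|\rho| - C$ for some $\nu > 0$. For each $\delta > 0$ there is $\tau > 0$ such that $|K(x,\rho') - K(x,\rho)| \le \delta(1+|K(x,\rho)|)$ if $|\rho'-\rho| \le \tau(1+|\rho|)$.
\item[(A2)] $K$ is Lipschitz in $\rho$, with a constant $\Lambda$. For some $a_\pm \ge 0$, not both zero, and $P(\rho) = -a_+\rho^+ + a_-\rho^-$, the function $K - P$ is bounded, and it is continuous in $x$ uniformly in $\rho$.
\end{itemize}

\begin{thm} \label{constant}
If $f$ is admissible, then there is exactly one number $c = c(f)$ such that $(f,c)$ has a $\delta$-corrector for every $\delta > 0$. It satisfies
\begin{equation} \label{bounds}
\min_{m \in \cM_h} \int f(x,0)\, dm \le c(f) \le \max_{m \in \cM_h} \int f(x,0)\, dm .
\end{equation}
Moreover, $c(f) \ge \max_{m \in \cM_h} \int g\, dm$ for every $g \in C(\Sigma)$ with $g(x) \le f(x,\rho)$ for all $(x,\rho)$.
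\end{thm}

In the next lemma we regard $f(x,\rho)$ as a function of the tensor $\rho\, \xi(x)^{\otimes k}$. This makes it independent of the normalization.

\begin{lem} \label{order}
Let $f \le f'$. If $(f,c)$ has a $\delta$-corrector and $(f',c')$ has a $\delta'$-corrector, possibly for different normalizations, then $c \le c' + \delta + \delta'$.
\end{lem}

For $(h,q,r) \in \bar J \times \R^2$ and $x \in \Sigma_h$, set
\[
f_{h,q,r}(x,\rho) =
\begin{cases}
G(x,\ qDH + \rho\xi) & \text{under (F1)}, \\
F(x,\ qDH,\ qD^2H + rDH \otimes DH + \rho\, \xi \otimes \xi) & \text{under (F2)}.
\end{cases}
\]
This function is admissible. Under (F1) this is immediate. Under (F2), choose locally a continuous orthonormal coframe with first element $\xi/|\xi|$. Since $\chi = |\xi|^2$, we get
\[
K = \min_{\cB}\max_{\cA}\{ -\rho(A_{11}+B_{11}) + g(x,A,B) \}
\]
with $g$ continuous, which gives (A2). We define
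\[
\overline F(h,q,r) = c(f_{h,q,r}).
\]
The limiting problem is
\begin{equation} \label{limit}
\lambda u + \overline F(h,u',u'') = 0 \quad \text{in } J, \qquad u(h_i) = d_i \quad \text{for } i \in \{1,2\}.
\end{equation}

\begin{lem} \label{Fbar}
The function $\overline F$ is continuous, and nonincreasing in $r$. If $u$ is a bounded upper semicontinuous subsolution and $w$ is a bounded lower semicontinuous supersolution of the equation in \eqref{limit}, and $u \le w$ at $h_1$ and $h_2$, then $u \le w$ on $\bar J$.
\end{lem}

\begin{proof}
Monotonicity follows from Lemma \ref{order}. Given a $\delta$-corrector $(v,T)$, extend $v$ to a H\"older function on $\overline\Omega$. By continuity of $W_T$, it is a $2\delta$-corrector, with the same $c$, for all nearby $(h,q,r)$. Lemma \ref{order} then gives continuity of $\overline F$.

Under (F1), the function $\overline F$ does not depend on $r$ and is coercive in $q$ by \eqref{bounds}, so comparison is standard.

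Assume (F2). If $a_- = 0$, then $\cA = \{0\}$, and changing the sign of the unknown interchanges $a_+$ and $a_-$. So we may suppose that $a_- > 0$. By \eqref{bounds}, we have $-u'' \le C(1+|u'|^2)$. Thus $e^{Cu}$ is semiconvex, and $u$ is locally Lipschitz. If $\max(u-w) > 0$, doubling of variables gives points $h, h'$ tending to a maximum point, bounded numbers $q$, and numbers $r \ge -C$ such that
\[
\lambda u(h) + \overline F(h,q,r) \le 0 \le \lambda w(h') + \overline F(h',q,r).
\]
If $a_+ > 0$, the second inequality and \eqref{bounds} give $r \le C$, and continuity of $\overline F$ yields a contradiction. If $a_+ = 0$, we reach the same contradiction once we know that $\overline F(h,q,r)$ converges to a continuous function of $(h,q)$ as $r \to \infty$, since the convergence is then locally uniform by Dini's theorem.

So let $a_+ = 0$. Then $\cB = \{0\}$, and the set $\cA_0(x) = \{A \in \cA : A\,DH(x) = 0\}$ is nonempty. It is a rotated copy of one fixed set. As $r \to \infty$, the functions $f_{h,q,r}$ decrease, locally uniformly, to the continuous function $f_\infty$ obtained by maximizing over $\cA_0(x)$ only.

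If $\cA_0 = \{0\}$, then $f_\infty = G(x,qDH,0,0)$. By the bounds in Theorem \ref{constant}, $\overline F$ converges to $\max_{\cM_h}\int f_\infty\, dm$, which is continuous by \eqref{ergmax}.

Otherwise, let $\xi^\top$ be the component of $\xi$ orthogonal to $DH$, and use Lemma \ref{normal} to normalize so that $\chi = |\xi^\top|^2$. The set $\cA_0(x)$ is invariant under the orthogonal maps which fix $DH$, so $f_\infty$ is admissible for this normalization. As above, $c(f_\infty)$ is continuous in $(h,q)$. A $\delta$-corrector for $f_\infty$ is a $2\delta$-corrector for $f_{h,q,r}$ when $r$ is large. By Lemma \ref{order}, $\overline F$ converges to $c(f_\infty)$.
\end{proof}

\subsection{Main result}

\begin{thm} \label{main}
Assume {\rm (H1)--(H3)}, {\rm (B)}, and either {\rm (F1)} or {\rm (F2)}. Then \eqref{limit} has a unique viscosity solution $u \in C(\bar J)$, and, as $\ep \to 0+$,
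\[
u^\ep \to u \circ H \quad \text{uniformly on } \overline\Omega .
\]
\end{thm}

The next theorem compares $\overline F$ with the microcanonical average.

\begin{thm} \label{gap}
Assume {\rm (H1)--(H3)}, and let $F$ be given by \eqref{model}, with $G$ continuous and $|G| \le C(1+|p|^2)$.
\begin{itemize}
\item[\rm (i)] If $\Lambda = 1$, then $\overline F(h,q,r) = \big\langle -r|DH|^2 - q\Delta H + G(\cdot, qDH) \big\rangle_h$.
\item[\rm (ii)] If $\Lambda > 1$ and $g = G(\cdot,0)$ is H\"older, then
\[
\overline F(h,0,0) > \langle g \rangle_h ,
\]
unless $g$ has the same mean on all closed orbits in $\Sigma_h$.
\end{itemize}
\end{thm}

For example, let $d_1 = d_2 = 0$ and $\langle g \rangle_h = 0$ for all $h$. The microcanonical rule predicts that $u^\ep \to 0$. If $g$ has nonzero mean on a single closed orbit in $\Omega$, this prediction is false for every $\Lambda > 1$.

\begin{thm} \label{convex}
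Let the dimension be arbitrary, and assume {\rm (H1)}, {\rm (H2)} and {\rm (B)}. Let $F = G(x,p)$ be continuous and convex in $p$, with $G \ge \nu|p| - C$ for some $\nu > 0$. Set
\[
\overline G(h,q) = \max_{m \in \cM_h} \int G(x, qDH(x))\, dm .
\]
Then $u^\ep \to u \circ H$ uniformly on $\overline\Omega$, where $u$ is the unique viscosity solution of $\lambda u + \overline G(h,u') = 0$ in $J$ with $u(h_i) = d_i$.
\end{thm}

Besides Theorem \ref{constant} and Lemma \ref{order}, the proof of Theorem \ref{main} needs one proposition.

\begin{prop} \label{test}
Let $\varphi$ be smooth, $h_0 \in J$, $q = \varphi'(h_0)$ and $r = \varphi''(h_0)$. Suppose that $(f_{h_0,q,r},c)$ has a $\delta$-corrector. If $u^+ - \varphi$ has a strict local maximum at $h_0$, then $\lambda u^+(h_0) + c \le \delta$. If $u^- - \varphi$ has a strict local minimum at $h_0$, then $\lambda u^-(h_0) + c \ge -\delta$.
\end{prop}

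We take these three statements for granted for the moment.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{constant} and Proposition \ref{test}, $u^+$ is a subsolution and $u^-$ is a supersolution of the equation in \eqref{limit}. By (B), $u^\pm(h_i) = d_i$. Lemma \ref{Fbar} gives $u^+ \le u^-$. Hence $u^+ = u^-$ is a continuous solution, and the convergence is uniform. Uniqueness also follows from Lemma \ref{Fbar}.
\end{proof}

\section{Proofs of Proposition \ref{test} and Lemma \ref{order}}

\begin{proof}[Proof of Proposition \ref{test}]
We prove the first assertion; the second is symmetric. We may suppose that $u^\ep$ is upper semicontinuous. Let $(v,T)$ be the corrector, with $v$ extended to a H\"older function on $\overline\Omega$. Put
\[
\ell = \ep^{1/k}, \qquad N = \log(1/\ell), \qquad \psi^\ep(y) = \int_0^N v(Y_ty)\, dt, \qquad \tilde u^\ep = u^\ep - \varphi \circ H .
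\]
We have $\ep\psi^\ep \to 0$ uniformly. Hence, along a sequence $\ep = \ep_n \to 0$, there are maximum points $x_n$ of $\tilde u^\ep - \ep\psi^\ep$ over a fixed neighborhood of $\Sigma_{h_0}$ such that $x_n \to x \in \Sigma_{h_0}$ and $u^\ep(x_n) \to u^+(h_0)$. We may assume that $Y_Nx_n \to z$.

In a chart about $x$, set
\[
U_n(\theta,w) = \ep^{-1}\big[ \tilde u^\ep(X_\theta(x_n + \ell w)) - \tilde u^\ep(x_n) \big],
\]
and let $U$ be the upper relaxed limit of $U_n$ on $\R \times \R^4$, with values in $[-\infty,\infty)$. Then $U(0,0) \ge 0$. Note that
\[
\psi^\ep(Y_ty) = \psi^\ep(y) + \int_0^t \big[ v(Y_{t'}Y_Ny) - v(Y_{t'}y) \big]\, dt' .
\]
The choice of $x_n$ and Lemma \ref{blowup} therefore give
\begin{equation} \label{Ubound}
U(\theta_t(x), w) \le V_t^z(\xi(x)w) - \int_0^t v(Y_{t'}x)\, dt' .
\end{equation}

If $\zeta$ touches $U_n$ from above, then, up to a constant,
\[
(\theta,y) \mapsto \varphi(H(y)) + \ep\, \zeta\big( \theta, (X_{-\theta}y - x_n)/\ell \big)
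\]
touches $u^\ep(y)$ from above. Its derivative in $\theta$ vanishes at the contact point, so the drift term in \eqref{E} equals $-\zeta_\theta$ there. Since $\ep\ell^{-k} = 1$, we find in the limit, when $k = 2$, that
\[
\lambda u^+(h_0) - U_\theta + F\big( X_\theta x,\ qDH,\ qD^2H + rDH \otimes DH + X_{-\theta}^*D_w^2U \big) \le 0 .
\]
When $k = 1$, the last term is $G(X_\theta x,\ qDH + X_{-\theta}^*D_wU)$.

This equation is invariant under translations in $w$. Hence the upper semicontinuous envelope of the supremum of the translates of $U$ along $\ker\xi(x)$ is again a subsolution. It is a function $\bar U(t,s)$ of $t = \log j_\theta(x)$ and $s = \xi(x)w$, and it satisfies \eqref{Ubound}. We have $X_{-\theta}^*\xi(x) = e^{-t}\xi(Y_tx)$ and $\partial_\theta = \chi\partial_t$. It follows that
\[
\bar U(t,s) + \lambda u^+(h_0)\big( \theta_T(x) - \theta_t(x) \big) + \int_0^T v(Y_{t'}x)\, dt'
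\]
is a subsolution of \eqref{cell} for $f = f_{h_0,q,r}$. Comparison at $(0,0)$ and \eqref{corrector} yield
\[
\lambda u^+(h_0)\, \theta_T(x) \le W_T(x,z) - \int_0^T v(Y_tx)\, dt \le (\delta - c)\, \theta_T(x). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{order}]
Let $\mathbf e \in E^u$ satisfy $\xi(\mathbf e) = 1$. Perron's method gives uniformly bounded solutions $w^\ep$ on the closed manifold $\Sigma$ of
\[
w - \ep^{-1} b \cdot Dw + f'\big( x, D^kw(\mathbf e,\dots,\mathbf e) \big) = 0 .
\]
This equation does not depend on the normalization, and $w^\ep$ is also a subsolution of the equation with $f$ in place of $f'$. The preceding proof used only continuity and degenerate ellipticity of the operator. It applies on $\Sigma$, with $\varphi = 0$, and gives
\[
\limsup_{\ep \to 0}\, \sup_\Sigma w^\ep + c \le \delta, \qquad \liminf_{\ep \to 0}\, \inf_\Sigma w^\ep + c' \ge -\delta' .
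\]
Subtracting, we obtain the lemma.
\end{proof}

\section{The key estimate for Theorem \ref{constant}}

In this section and the next, the level $\Sigma = \Sigma_h$ and an admissible $f$ are fixed. For $v \in C(\Sigma)$ and $m \in \cM_h$, we write
\[
\hat v(m) = \int v\chi\, dm \Big/ \int \chi\, dm .
\]
These are the means of $v$ for the invariant measures of $Y_t$. The Krylov-Bogolyubov argument gives
\begin{equation} \label{KB}
\max_{x \in \Sigma} \int_0^T v(Y_tx)\, dt = T \max \hat v + o(T) \quad \text{as } T \to \infty .
\end{equation}
Let $\oW_T(x)$ and $\uW_T(x)$ be the maximum and the minimum of $W_T(x,\cdot)$. We indicate the dependence on $v$ by a superscript when necessary. The key point is that the growth rate of $W_T(x,z)$ does not depend on $z$.

\begin{prop} \label{key}
Let $v_1$ and $v_2$ be H\"older, and let $a = \max(\hat v_1 - \hat v_2)$. Then, uniformly in $x$,
\[
\oW{}^{\,v_1}_T(x) \le \uW^{\,v_2}_T(x) + aT + o(T) \quad \text{as } T \to \infty .
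\]
If $k = 2$ and $K = P$, then $\oW{}^{\,v}_T - \uW^{\,v}_T$ is bounded for each H\"older $v$.
\end{prop}

We first record some consequences of \eqref{Vcoc}. If $\Psi$ is the solution for $(x,z,T)$, then
\begin{equation} \label{scaling}
(t',s') \mapsto \Psi(t+t',\, s+e^{-t}s') - V_t^z(s) \quad \text{is the solution for } (Y_tx,\, Y_tZ_sz,\, T-t).
\end{equation}
In particular,
\begin{equation} \label{repr}
\Psi(t,s) = W_{T-t}(Y_tx, Y_tZ_sz) + V_t^z(s),
\end{equation}
and, by comparison,
\begin{equation} \label{additive}
W_T(x,z) + \uW_S(Y_Tx) \le W_{T+S}(x,z) \le W_T(x,z) + \oW_S(Y_Tx).
\end{equation}
The barriers $\pm C\sqrt{1+s^2} \pm C'(T-t)$ show that $|W_T| \le C$ for $T \le 1$. Hence $|W_T| \le C(1+T)$ for all $T \ge 0$.

\subsection{First-order equations}

In place of gradient bounds, we use a simultaneous shift of time and rescaling of the unknown, in the spirit of B\'enilan-Crandall \cite{BC}.

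\begin{proof}[Proof of Proposition \ref{key} for $k=1$]
Adding a constant to $K$, we may assume that $K \ge 1 + \nu|\rho|$. Every solution $\Psi$ then satisfies $-\Psi_t + \nu e^{-t}|\Psi_s| \le 0$, and so
\begin{equation} \label{cone}
\Psi(t,s) \le \Psi(t',s') \quad \text{if } t \le t' \text{ and } |s-s'| \le \nu(e^{-t} - e^{-t'}).
\end{equation}
Fix $\delta \in (0,1/2)$. By (A1), there is $\tau \in (0,1)$ such that
\begin{equation} \label{slack}
K(y,\rho') \ge e^{-\delta}K(y,\rho) \quad \text{if } y \in \Sigma \text{ and } |\rho'-\rho| \le 3\tau(1+|\rho|).
\end{equation}
Let $\eta$ be given by Lemma \ref{holonomy} for $v_2$. We claim that for large $T$ and every $x$ there is a point $z^*$ such that
\begin{equation} \label{claim}
W^{v_1}_T(x,z) \le \uW^{\,v_2}_T(x) + aT + C\delta T \quad \text{for all } z \in \cL^{ws}_\eta(z^*),
\end{equation}
where $C$ does not depend on $\delta$.

Put $t_1 = \delta T$. Choose $z^*$ so that $Y_{t_1+\delta}z^*$ minimizes $W^{v_2}_{T-t_1}(Y_{t_1}x,\cdot)$. Let $\Psi_2$ be the solution, with $v_2$, for $(Y_{-\delta}x, z^*, T+\delta)$. By \eqref{repr} and \eqref{additive},
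\[
\Psi_2(t_1+\delta, 0) \le \uW^{\,v_2}_T(x) + C\delta T .
\]
Let $z \in \cL^{ws}_\eta(z^*)$, let $\sigma$ be given by Lemma \ref{holonomy}, and let $\Psi_1$ be the solution, with $v_1$, for $(x,z,T)$. On $[t_1,T] \times [-1,1]$, set
\[
\hat\Psi(t,s) = e^{-\delta}\Psi_2(t+\delta, \sigma(s)) + aT + C_1T(s^2 + \delta).
\]
With $\rho = e^{-t-\delta}\partial_s\Psi_2$, we have, in the viscosity sense,
\[
\hat\Psi_t \le e^{-\delta}K(Y_tx,\rho), \qquad e^{-t}\hat\Psi_s = \sigma'(s)\rho + 2C_1Te^{-t}s .
\]
Since $Te^{-t_1} \to 0$, inequality \eqref{slack} shows that $\hat\Psi$ is a supersolution of the equation for $\Psi_1$ when $T$ is large.

Both $\Psi_1$ and $\Psi_2$ are bounded by $CT$ on the sets in question. By \eqref{KB} and Lemma \ref{holonomy},
\[
\Psi_1(T,s) \le \Psi_2(T+\delta,\sigma(s)) + aT + o(T) \quad \text{for } |s| \le 1 .
\]
So we may fix $C_1$, independent of $\delta$, such that $\Psi_1 \le \hat\Psi$ for $t = T$ and for $|s| = 1$. Comparison and \eqref{cone} give $\Psi_1(0,0) \le \Psi_1(t_1,0) \le \hat\Psi(t_1,0)$, which proves \eqref{claim}.

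By Lemma \ref{minimal} and the local product structure, there is $S \ge 1$ such that every segment $\{Y_SZ_sz : |s| \le \nu/2\}$ meets every set $\cL_\eta^{ws}(z^*)$. We apply \eqref{claim} at the point $Y_Sx$. Using \eqref{cone}, \eqref{repr} and \eqref{additive}, we obtain
\[
W^{v_1}_{T+S}(x,z) \le \uW^{\,v_2}_{T+S}(x) + aT + C\delta T + C_S \quad \text{for all } x, z \in \Sigma.
\]
Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Second-order equations}

We shall repeatedly use the following fact. Let $\Psi_1$ be a subsolution and $\Psi_2$ a supersolution of the equation in \eqref{cell} on $[t,t'] \times \R$. If $\Psi_1 - \Psi_2 \le a_0 + a_1(s-s_0)^2$ at time $t'$, with $a_1 > 0$, then
\begin{equation} \label{quad}
(\Psi_1 - \Psi_2)(t,s_0) \le a_0 + \Lambda a_1\big( e^{-2t} - e^{-2t'} \big).
\end{equation}
Indeed, adding $a_0 + a_1(s-s_0)^2 + \Lambda a_1(e^{-2t} - e^{-2t'})$ to $\Psi_2$ produces a supersolution.

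\begin{proof}[Proof of Proposition \ref{key} for $k=2$]
By \eqref{KB} and \eqref{Vmod}, the terminal data for $v_1$ exceed those for $v_2$ by at most $aT + o(T) + Cs^2$. Hence \eqref{quad} gives $W_T^{v_1}(x,z) \le W_T^{v_2}(x,z) + aT + o(T)$. It remains to estimate, for one function $v$, the quantity
\[
O_T = \sup \{ \oW_S(x) - \uW_S(x) : x \in \Sigma,\ 0 \le S \le T \}.
\]

By (A2), averaging $K$ over a short time interval along $Y_t$ changes it by a uniformly small amount $\delta$. This changes $W_T$ by at most $\delta T$. So we may assume that
\[
|K(Y_tx,\rho) - K(x,\rho)| \le L|t| ,
\]
where $L = 0$ if $K = P$. Fix $T$ and put $\Gamma = 1 + O_T + LT$. We shall show that, for every $\delta \in (0,1/2)$,
\begin{equation} \label{goal}
O_T \le \delta\Gamma + C_\delta ,
\end{equation}
with $C_\delta$ independent of $T$. This gives $O_T \le 2\delta LT + 2C_\delta + 1$, which proves both assertions. Note that $O_{T+2} \le O_T + C$ by \eqref{additive}.

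\emph{Step 1: regularity along a leaf.} Let $\Psi$ be the solution for $(x,z,S)$, with $S \le T$. We claim that, for $t, t' \in [-2,S]$ with $|t-t'| \le 2$,
\begin{equation} \label{leaf}
|\Psi(t,s) - \Psi(t',s')| \le C\Gamma \big[ (e^t|s-s'|)^\beta + |t-t'|^{\beta/2} \big].
\end{equation}
The estimate in $t$ follows from the estimate in $s$ by \eqref{quad} and Young's inequality, since constants are solutions up to a bounded error. By \eqref{scaling}, it suffices to prove the estimate in $s$ at $t = 0$, for $S \le T+2$. If $S \le 1$, it follows from \eqref{Vmod} and translation invariance. If $|s-s'| \ge 1$, it follows from \eqref{repr} and \eqref{Vmod}.

In the remaining case we use Kruzhkov's doubling of the space variable; see \cite{AC}. By \eqref{repr}, we have $\Psi(t,s) - \Psi(t,s') \le C\Gamma$ for $0 \le t \le 1$ and $y := |s-s'| \le 1$. Put $\zeta = C_1\Gamma\sqrt y/(1-t)$, and suppose that
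\[
\Psi(t,s) - \Psi(t,s') - \zeta - \kappa\sqrt{1+s^2}
\]
is positive somewhere in this region, for a small $\kappa > 0$. If $C_1$ is large, the maximum is attained at a point with $t < 1$ and $0 < y < 1$, and there $\sqrt y \le C(1-t)/C_1$. Let $\mu = -\zeta_{yy}$. Then $\mu \ge C_1/4$ and $\zeta_t = 4\mu y^2/(1-t) \le C\mu/C_1$. The theorem on sums \cite{CIL} gives second derivatives of $\Psi$ which are at most $-\mu + 2\kappa$ at $s$ and at least $\mu - \kappa$ at $s'$. By the equation and (A2),
\[
(a_+ + a_-)e^{-2}\mu \le \zeta_t + C \le C\mu/C_1 + C .
\]
This is impossible for large $C_1$, and \eqref{leaf} follows.

\emph{Step 2: comparison of neighboring leaves.} Let $\tau$, $\eta$, $z$, $z'$, $\sigma$ and $l$ be as in Lemma \ref{holonomy}. We claim that
\begin{equation} \label{transversal}
W_S(x,z') - W_S(x,z) \le C + C\Gamma\tau^{\beta/2} \quad \text{for } S \le T.
\end{equation}
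We may assume that $S \ge 1$. Let $\Psi$ and $\Psi'$ be the solutions for $(x,z,S)$ and $(x,z',S)$. For integers $0 \le n \le \bar n := \lfloor S \rfloor - 1$, set
\[
R_n = \frac{1 - e^{-n/2}}{\tau}, \qquad m_n = \max_{|s| \le R_n} \big[ \Psi'(n,s) - \Psi(n - l(s), \sigma(s)) \big].
\]
During the last three units of time, both solutions stay within $C$ of their terminal data. Hence $m_{\bar n} \le C$ by Lemma \ref{holonomy}.

Let $n < \bar n$ and $|s_0| \le R_n$, and put
\[
\hat\Psi(t,s) = \Psi\big( t - l(s_0),\ \sigma(s_0) + \sigma'(s_0)(s-s_0) \big).
\]
The shift of time compensates exactly for the dilation. Thus $\hat\Psi$ solves the equation with $Y_{t-l(s_0)}x$ in place of $Y_tx$, and $\hat\Psi + L\tau(n+1-t)$ is a supersolution of the equation for $\Psi'$.

Write $y = e^n|s-s_0|$ and $\kappa_n = (\tau e^{-\alpha n})^{\beta/2}$. If $|s| \le R_{n+1}$, then \eqref{leaf} and the H\"older bound on $l$ give
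\[
(\Psi' - \hat\Psi)(n+1,s) \le m_{n+1} + C\Gamma\big[ (\tau e^{-\alpha n}y^\alpha)^{\beta/2} + (\tau e^{-\alpha n}y^{1+\alpha})^\beta \big].
\]
If $|s| > R_{n+1}$, then $y \ge e^{n/2}/(3\tau)$, and \eqref{leaf}, applied between $s$ and $s_0$, gives
\[
(\Psi' - \hat\Psi)(n+1,s) \le m_{n+1} + C\Gamma y^\beta \le m_{n+1} + C\Gamma\tau e^{-n/2}y^2 .
\]
In both cases the right side is at most $m_{n+1} + C\Gamma\kappa_n(1+y^2)$. By \eqref{quad},
\[
m_n \le m_{n+1} + L\tau + C\Gamma\kappa_n .
\]
Summing over $n$, we get $m_0 \le C + C\Gamma\tau^{\beta/2}$. Since $m_0 = \Psi'(0,0) - \Psi(-l(0),0)$, one more use of \eqref{leaf} proves \eqref{transversal}.

Every point close to $z$ lies in $\cL^{ws}_\eta(Z_sz)$ for some small $s$. So \eqref{leaf} and \eqref{transversal} show that, for each $\delta > 0$, there is $\eta' > 0$, independent of $T$, such that
\begin{equation} \label{equi}
|W_S(x,z) - W_S(x,z')| \le C + \delta\Gamma \quad \text{if } d(z,z') \le \eta' \text{ and } S \le T .
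\end{equation}

\emph{Step 3: decay of the oscillation.} We suppose that $a_+ > 0$. If $a_+ = 0$, one argues with $-\Psi$. Let $S + 1 \le T$, and put
\[
w = W_S(Y_1x,\cdot), \qquad \Theta = (\osc w - C - \delta\Gamma)^+ .
\]
By \eqref{equi}, we have $w \ge \min w + \Theta$ on a ball of radius $\eta'$. By Lemma \ref{minimal}, there is $R$, depending only on $\eta'$, such that for every $z$ the point $Y_1Z_sz$ lies in this ball for all $s$ in some interval $I \subset [-R,R]$ of length $1/R$. The solution $\Psi$ for $(x,z,S+1)$ therefore satisfies
\[
\Psi(1,s) \ge \min w + \Theta\, \mathbf 1_I(s) - C(1+s^2).
\]

We have $K \le P^* + C$, where $P^*(\rho) = -a_+\rho^+ + \Lambda\rho^-$. Let $\zeta$ solve the uniformly parabolic equation $-\zeta_t + P^*(e^{-2t}\zeta_{ss}) = 0$, with the tent function of height one on $I$ as data at $t = 1$. By the strong maximum principle and compactness, $\zeta(0,0) \ge \vartheta$ for some $\vartheta = \vartheta(R) \in (0,1)$. Applying \eqref{quad} to this equation, we get
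\[
W_{S+1}(x,z) \ge \min w + \vartheta\Theta - C .
\]
On the other hand, $W_{S+1}(x,z) \le \max w + C$ by \eqref{additive}. Since $O_1 \le C$, we conclude that
\[
O_T \le (1-\vartheta)O_T + \vartheta\delta\Gamma + C .
\]
This is \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{constant}}

Uniqueness follows from Lemma \ref{order}. Let $\mathcal E$ be the closure in $C(\cM_h)$ of the space of functions $\hat v$, with $v$ H\"older. We shall construct an operator $\cT$ on $\mathcal E$ which records the growth rate of $W_T$, and then find its approximate eigenvectors.

Let $v$ be H\"older, and put $w_S = \oW_S/S$. By \eqref{additive}, $\oW_T$ is subadditive and $\uW_T$ is superadditive along $Y_t$. We cut $[0,T]$ into intervals of length $S$ and average over the position of the first cut. This gives
\[
\Big| W_T(x,z) - \int_0^T w_S(Y_tx)\, dt \Big| \le \frac TS \max(\oW_S - \uW_S) + C_S .
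\]
By Proposition \ref{key}, the functions $\hat w_S$ form a Cauchy family as $S \to \infty$. (Compare \cite{Cu} for asymptotically additive sequences.) We denote the limit by $\cT\hat v$. By \eqref{KB}, it has the following property: if $w \in C(\Sigma)$ and $\|\hat w - \cT\hat v\|_\infty < \delta$, then
\begin{equation} \label{T}
\Big| W_T^v(x,z) - \int_0^T w(Y_tx)\, dt \Big| \le \delta T \quad \text{for all } x, z \in \Sigma \text{ and all large } T .
\end{equation}
Proposition \ref{key} also gives
\begin{equation} \label{mono}
\cT\phi_1 - \cT\phi_2 \le \max(\phi_1 - \phi_2)
\end{equation}
for $\phi_i = \hat v_i$. So $\cT\hat v$ depends only on $\hat v$, and $\cT$ extends to a map of $\mathcal E$ into itself which satisfies \eqref{mono}.

If $K(x,\rho) \ge \kappa(x)$ for some $\kappa \in C(\Sigma)$, then $\Psi_t \ge \kappa(Y_tx)$, and so
\[
W_T(x,z) \le \int_0^T v(Y_tz)\, dt - \int_0^T \kappa(Y_tx)\, dt .
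\]
Minimizing over $z$, we obtain
\begin{equation} \label{upper}
\cT\phi \le \min\phi - \hat\kappa \quad \text{for all } \phi \in \mathcal E .
\end{equation}

Next we claim that there is a constant $C_0$ such that
\begin{equation} \label{oscT}
\osc \cT\phi \le C_0 \quad \text{for all } \phi \in \mathcal E .
\end{equation}
If $k = 2$, replacing $K$ by $P$ changes $W_T$ by at most $T\sup|K-P|$. For $P$, the function $W_T$ does not depend on $x$, so the corresponding operator takes constant values. This proves \eqref{oscT}. If $k = 1$, then
\[
\min_{z'} \int_0^T v(Y_{t'}z')\, dt' - C\sqrt{1+s^2} - \int_t^T \max\{ K(y,\rho) : y \in \Sigma,\ |\rho| \le Ce^{-t'} \}\, dt'
\]
is a subsolution of \eqref{cell}, for a constant $C$ depending on $v$. Hence $\cT\phi \ge \min\phi - \max K(\cdot,0)$. Together with \eqref{upper}, for $\kappa = \min K$, this proves \eqref{oscT}.

For $c \in \R$, put $\cT_c\phi = \cT\phi + c\, \widehat{1/\chi}$. This operator satisfies \eqref{mono} and \eqref{oscT}, with another constant. For $\delta \in (0,1)$, the contraction $(1-\delta)\cT_c$ has a fixed point $\phi_\delta$, and
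\[
\osc(\cT_c\phi_\delta - \phi_\delta) = \delta \osc \cT_c\phi_\delta \le C\delta .
\]
Evaluating \eqref{mono} at a maximum point of $\phi_1 - \phi_2$, we find that $\min(\cT_c\phi_1 - \phi_1) \le \max(\cT_c\phi_2 - \phi_2)$. Therefore
\[
E(c) := \sup_{\phi \in \mathcal E} \min(\cT_c\phi - \phi) = \inf_{\phi \in \mathcal E} \max(\cT_c\phi - \phi),
\]
and $\cT_c\phi_\delta - \phi_\delta \to E(c)$ uniformly as $\delta \to 0$.

The difference quotients of $E$ lie between $1/\max\chi$ and $1/\min\chi$. Hence $E$ has exactly one zero $c$. For this $c$, we can make $\|\cT_c\hat v - \hat v\|_\infty$ arbitrarily small with $v$ H\"older. Then \eqref{T}, with $w = v - c/\chi$, gives \eqref{corrector} for large $T$. Thus $c = c(f)$.

It remains to prove the bounds. For $v = 0$ the solution of \eqref{cell} does not depend on $s$, so
\[
(\cT_c0)(m) = \int (c - f(x,0))\, dm \Big/ \int \chi\, dm .
\]
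Since $\min \cT_c0 \le E(c) = 0 \le \max\cT_c0$, we get \eqref{bounds}. If $g \le f$, then \eqref{upper}, with $\kappa = g/\chi$, gives
\[
(\cT_c\phi_\delta - \phi_\delta)(m) \le \int (c-g)\, dm \Big/ \int \chi\, dm \quad \text{for every } m \in \cM_h .
\]
Letting $\delta \to 0$, we conclude that $c \ge \int g\, dm$. \qed

\section{Computation of the limiting operator}

\subsection{Proof of Theorem \ref{gap}}

In both parts, $f(x,\rho) = \chi(x) P_\Lambda(\rho) + g(x)$, where $P_\Lambda(\rho) = -\rho + (\Lambda-1)\rho^-$. In (i), $g$ denotes the function being averaged, and by Lemma \ref{order} we may assume that it is H\"older.

Let $W_T^\Lambda(z)$ be the function $W_T$ for $K = P_\Lambda$, and let $\mathcal P_\Lambda(v)$ be the constant $\lim_{T \to \infty} W^\Lambda_T/T$. For the given $f$, we have $\cT_c\hat v = \mathcal P_\Lambda(v) + \hat v_c$, where $v_c = (c-g)/\chi$. Taking $v = v_c$, we see that
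\[
E(c) = \mathcal P_\Lambda(v_c).
\]

If $\Lambda = 1$, then $W^1_T(z)$ is the mean of $V_T^z$ for the centered Gaussian measure of variance $1 - e^{-2T}$. The points whose forward averages converge to the microcanonical measure form a set of full volume, and this set is a union of weak stable leaves. The foliation is $C^1$, so the set contains $Z_sz$ for almost every $s$, for every $z$. By dominated convergence,
\[
\mathcal P_1(v) = \langle v\chi \rangle_h / \langle \chi \rangle_h .
\]
Hence $E$ vanishes at $c = \langle g \rangle_h$, which proves (i).

Now let $\Lambda > 1$, $c = \langle g \rangle_h$ and $v = v_c$. Since $P_\Lambda \ge P_1$, we have $W^\Lambda_T \le W_T^1$, and so $E(c) \le 0$. If $E(c) < 0$, then $\overline F(h,0,0) > c$, as claimed. Suppose therefore that $\mathcal P_\Lambda(v) = \mathcal P_1(v) = 0$.

By \eqref{additive}, we then have $\min W_T^\Lambda \le 0 \le \max W_T^\Lambda$, and likewise for $W^1_T$. By the last part of Proposition \ref{key}, both families are bounded. Let $m_T$ be the minimum of $W_T^1 - W_T^\Lambda$, attained at $z_T$. Let $\Psi^1$ and $\Psi^\Lambda$ be the corresponding solutions. Their difference $D$ is a supersolution of
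\[
-D_t - e^{-2t}D_{ss} = 0 ,
\]
and $D(t,\cdot) \ge m_{T-t}$ by \eqref{repr}. The same argument, at any starting point, shows that $m_T$ is nondecreasing. Let $m$ be its limit.

By \eqref{leaf}, along a sequence $T \to \infty$ we have $z_T \to z$, and $\Psi^1$ and $\Psi^\Lambda$ converge locally uniformly for $t \ge -1$. The limits, which we denote by the same letters, differ from $V_t^z(s)$ by bounded functions. They satisfy $D \ge m$ and $D(0,0) = m$. By the strong maximum principle, $D = m$ for $t \ge 0$. So the smooth function $\Psi^1$ solves both equations for $t > 0$, which forces $\Psi^1_{ss} \ge 0$. A convex function of logarithmic growth is constant. Hence $\Psi^1$ does not depend on $s$, nor, by the equation, on $t$.

It follows that $V_t^z(s)$ is bounded for $t \ge 0$ and $s \in \R$. Thus
\[
\int_0^t v(Y_{t'}y)\, dt' = V_t^z(s) - V_0^z(s)
\]
is bounded uniformly in $t \ge 0$ and $y = Z_sz$. These points $y$ are dense by Lemma \ref{minimal}, so the bound holds on all of $\Sigma_h$. Therefore $g - c$ has mean zero on every closed orbit. \qed

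\subsection{Proof of Theorem \ref{convex}}

The function $\overline G$ is continuous by \eqref{ergmax}, and it is coercive. So comparison holds for the limiting equation, and it suffices to prove that $u^-$ is a supersolution and $u^+$ is a subsolution. Let $\varphi$ be smooth, $h_0 \in J$ and $\delta > 0$. Put
\[
g(x) = G(x, D(\varphi \circ H)(x)), \qquad c = \overline G(h_0,\varphi'(h_0)).
\]

Suppose first that $u^- - \varphi$ has a strict local minimum at $h_0$. Choose a smooth $\tilde g$ with $|\tilde g - g| \le \delta$, and set
\[
\psi = -\frac1T \int_0^T (T-\theta)\, \tilde g \circ X_\theta\, d\theta .
\]
Then $-b \cdot D\psi + \tilde g = T^{-1}\int_0^T \tilde g \circ X_\theta\, d\theta$, which is at most $c + 2\delta$ on $\Sigma_{h_0}$ if $T$ is large. Testing \eqref{E} with $\varphi \circ H + \ep\psi$ and letting $\ep \to 0$, we get $\lambda u^-(h_0) + c + 3\delta \ge 0$.

Suppose next that $u^+ - \varphi$ has a strict local maximum, equal to zero, at $h_0$. We take $u^\ep$ upper semicontinuous and put $\tilde u^\ep = u^\ep - \varphi \circ H$. Along a sequence $\ep \to 0$, its maximum $m_\ep$ over a fixed neighborhood of $\Sigma_{h_0}$ tends to zero, and is attained at points $x_\ep$ with $H(x_\ep) \to h_0$. We use twice the suboptimality principle, by which a subsolution of a linear first-order inequality satisfies the integrated inequality along trajectories; see \cite{BCD}.

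Any two points $x, y$ of one level can be joined by a curve with $|\dot y - b(y)| \le \nu\ep/2$ in time at most $C\log(1/\ep)$. Indeed, a strong unstable disc of radius $\ep^2$ at $x$ grows to unit size in such a time, and so does a strong stable disc at $y$ under the backward flow. By transitivity and the local product structure, an orbit segment of bounded length joins these two large discs. We obtain an orbit from the $\ep^2$-ball at $x$ to the $\ep^2$-ball at $y$, which we correct near its ends. The constant is uniform in the level, by compactness. Since $-b \cdot Du^\ep + \nu\ep|Du^\ep| \le C\ep$, it follows that
\begin{equation} \label{transit}
\tilde u^\ep \ge m_\ep - C\ep\log(1/\ep) \quad \text{on } \Sigma_{H(x_\ep)} .
\end{equation}

There is a smooth vector field $\mathbf a$ such that
\[
G\big( x, D(\varphi \circ H) + p \big) \ge g(x) - \delta - \mathbf a(x) \cdot p \quad \text{for all } (x,p).
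\]
To construct it, take a subgradient at one point and shrink it slightly. By coercivity and convexity the inequality then holds near that point, and we use a partition of unity. Hence
\begin{equation} \label{linear}
\ep\lambda\tilde u^\ep - (b + \ep\mathbf a) \cdot D\tilde u^\ep \le -\ep\,(\lambda\, \varphi \circ H + g - \delta).
\end{equation}

Choose a closed orbit $\gamma \subset \Sigma_{h_0}$ on which the mean of $g$ is at least $c - \delta$. Its continuations to nearby levels form a normally hyperbolic cylinder. By Fenichel's theorem \cite{Fe}, the field $b + \ep\mathbf a$ has a locally invariant cylinder which converges to this one in $C^1$. Let $y(\theta)$ be an orbit on it with $y(0) \in \Sigma_{H(x_\ep)}$. During the time $\Theta = \ep^{-1/2}$, the energy changes by $O(\sqrt\ep)$. So the orbit remains on the cylinder, at distance $o(1)$ from $\gamma$, and the mean of $g$ along it tends to the mean on $\gamma$. Integrating \eqref{linear} along this orbit and using \eqref{transit}, we get
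\[
m_\ep - C\ep\log(1/\ep) \le \tilde u^\ep(y(0)) \le e^{-\lambda\sqrt\ep}\, m_\ep - \sqrt\ep\, \big( \lambda u^+(h_0) + c - 2\delta + o(1) \big).
\]
Dividing by $\sqrt\ep$ and letting $\ep \to 0$, we obtain $\lambda u^+(h_0) + c \le 2\delta$. Since $\delta$ is arbitrary, the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{AB} O. Alvarez and M. Bardi, Singular perturbations of nonlinear degenerate parabolic PDEs: a general convergence result, Arch. Ration. Mech. Anal. 170 (2003).

\bibitem{AC} B. Andrews and J. Clutterbuck, Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable, J. Differential Equations 246 (2009).

\bibitem{An} D. V. Anosov, Averaging in systems of ordinary differential equations with rapidly oscillating solutions, Izv. Akad. Nauk SSSR Ser. Mat. 24 (1960).

\bibitem{BCD} M. Bardi and I. Capuzzo-Dolcetta, Optimal Control and Viscosity Solutions of Hamilton-Jacobi-Bellman Equations, Birkh\"auser, 1997.

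\bibitem{BR} F. Barret and M. von Renesse, Averaging principle for diffusion processes via Dirichlet forms, arXiv:1307.4248.

\bibitem{BC} P. B\'enilan and M. G. Crandall, Regularizing effects of homogeneous evolution equations, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. 27 (1992).

\bibitem{Cu} N. Cuneo, Additive, almost additive and asymptotically additive potential sequences are equivalent, Comm. Math. Phys. 377 (2020).

\bibitem{Ev} L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989).

\bibitem{FK} E. B. Fabes and C. E. Kenig, Examples of singular parabolic measures and singular transition probability densities, Duke Math. J. 48 (1981).

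\bibitem{Fe} N. Fenichel, Persistence and smoothness of invariant manifolds for flows, Indiana Univ. Math. J. 21 (1971).

\bibitem{FH} T. Fisher and B. Hasselblatt, Hyperbolic Flows, European Mathematical Society, 2019.

\bibitem{FWe} M. Freidlin and M. Weber, On random perturbations of Hamiltonian systems with many degrees of freedom, Stochastic Process. Appl. 94 (2001).

\bibitem{FW} M. I. Freidlin and A. D. Wentzell, Random perturbations of Hamiltonian systems, Mem. Amer. Math. Soc. 109 (1994).

\bibitem{Ha} B. Hasselblatt, Regularity of the Anosov splitting and of horospheric foliations, Ergodic Theory Dynam. Systems 14 (1994).

\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, Invariant Manifolds, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{IK} H. Ishii and T. Kumagai, Averaging of Hamilton-Jacobi equations over Hamiltonian flows, arXiv:1912.09153.

\bibitem{IS} H. Ishii and P. E. Souganidis, A pde approach to small stochastic perturbations of Hamiltonian flows, J. Differential Equations 252 (2012).

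\bibitem{KL} A. Katok and J. Lewis, Local rigidity for certain groups of toral automorphisms, Israel J. Math. 75 (1991).

\bibitem{Ki} Yu. Kifer, On small random perturbations of some smooth dynamical systems, Math. USSR-Izv. 8 (1974).

\bibitem{Ku1} T. Kumagai, A perturbation problem involving singular perturbations of domains for Hamilton-Jacobi equations, arXiv:1607.02224.

\bibitem{Ku2} T. Kumagai, Asymptotic analysis for Hamilton-Jacobi equations with large drift term, arXiv:1705.01933.

\bibitem{Ma} B. Marcus, Unique ergodicity of the horocycle flow: variable negative curvature case, Israel J. Math. 21 (1975).

\bibitem{Pa} W. Parry, Synchronisation of canonical measures for hyperbolic attractors, Comm. Math. Phys. 106 (1986).

\bibitem{Pl} J. F. Plante, Anosov flows, Amer. J. Math. 94 (1972).

\bibitem{Si} K. Sigmund, On the space of invariant measures for hyperbolic flows, Amer. J. Math. 94 (1972).

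\end{thebibliography}

\end{document}
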